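\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\Newt}{\operatorname{Newt}}

\begin{document}

\title[Rigidity of spherical double affine Hecke algebras]{Rigidity of spherical double affine Hecke algebras and\\ uniqueness of Ruijsenaars duality}
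\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trigonometric Ruijsenaars--Schneider phase space and its quantisation, the spherical double affine Hecke algebra, have a modular group of symmetries which contains action-angle duality. We prove that, up to an explicit finite group, they have no other automorphisms. This holds for every reduced irreducible root system, both classically and when $q$ is not a root of unity. We also prove the analogue of Dixmier's conjecture for these algebras, and we classify the integrable systems on the phase space that admit algebraic log-canonical action-angle coordinates. In type $A$, every Poisson automorphism of the centre of mass phase space comes from a morphism of double quasi-Poisson algebras.
\end{abstract}

\maketitle

\section{Introduction}

Ruijsenaars \cite{Ru} found that the trigonometric Ruijsenaars--Schneider (RS) system is self-dual: a canonical transformation exchanges its positions and its action variables. Fairon \cite{F} traced this duality to the noncommutative Poisson geometry of Van den Bergh \cite{VdB}. For $t\in\CC^\times$ not a root of unity, the complex phase space of $n$ particles is the multiplicative quiver variety \cite{CF,Ob}
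\[
\cC_n^t=\{(X,Y)\in\Gl_n(\CC)^2\mid \operatorname{rank}(XY-tYX)=1\}/\Gl_n(\CC).
\]
It is shown in \cite[Section 5]{F} that the substitutions
\begin{equation}\label{subs}
(X,Y)\mapsto(XY,Y),\qquad (X,Y)\mapsto(X,YX),\qquad (X,Y)\mapsto(\alpha X,\beta Y)
\end{equation}
come from automorphisms of the quasi-Hamiltonian algebra $\CC\langle x^{\pm1},y^{\pm1}\rangle$. They generate a group which contains the duality, and which accounts for all automorphisms of a generic quantum torus. This raises the converse question:
\begin{center}
\textit{Does every symmetry, and every action-angle duality, of the RS system arise in this way?}
\end{center}
Additive quiver varieties give no reason to expect a short list, since infinite-dimensional groups act transitively on many of them \cite{BW,BP,CEET}. We show that the multiplicative case is rigid.

We work with an arbitrary reduced irreducible root system $R$, with Weyl group $W$, root lattice $Q$ and weight lattice $P$. Let $S=S_{q,t}$ be the spherical subalgebra of Cherednik's double affine Hecke algebra \cite{Ch}. In the \emph{quantum case}, $q$ is not a root of unity. In the \emph{classical case}, $q=1$ and $S$ is the Poisson algebra of functions on the RS phase space of $R$. The coupling $t$ is arbitrary, provided that the symmetriser exists. The known symmetries of $S$ are the Gaussian automorphism $\tau$, the duality anti-involution $\iota$, the group $\Aut(R)$, and two copies of the finite group $Z=\Hom(P/Q,\CC^\times)$. Put
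\[
\Gamma=\big(\Gl_2(\Z)\times\Aut(R)/W\big)/\langle(-1,-1)\rangle,
\]
and let $\Gamma^+$ be the subgroup obtained by replacing $\Gl_2(\Z)$ with $\Sl_2(\Z)$.

\begin{thm}\label{A}
\begin{enumerate}
\item In the quantum case, every injective endomorphism of $S$ is an automorphism. The group $\Aut(S)$ is generated by $\tau$, $\iota\tau\iota$, $\Aut(R)$ and $Z\times Z$, and there is an exact sequence
\[1\to Z\times Z\to\Aut(S)\to\Gamma^+\to1.\]
\item In the classical case, the group of all algebra automorphisms of $S$ is generated by $\tau$, $\iota$, $\Aut(R)$ and $Z\times Z$, and there is an exact sequence
\[1\to Z\times Z\to\Aut(S)\to\Gamma\to1.\]
In particular, every automorphism is Poisson or anti-Poisson. Every injective endomorphism with Jacobian $\pm1$, for instance an injective Poisson endomorphism, is an automorphism.
\item In both cases, if $S_{q,t'}\simeq S_{q,t}$, then $t'_\alpha\in\{t_\alpha,\,q_\alpha/t_\alpha\}$ for every root $\alpha$.
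\end{enumerate}
\end{thm}

The statements on endomorphisms are the counterparts for $S$ of Dixmier's conjecture for the Weyl algebra \cite{Di} and of the Jacobian conjecture.

The next result classifies the systems that can occur in an action-angle duality. Let $B\subset S$ be the algebra of symmetric functions of the positions, so that $\iota(B)$ is the algebra of RS Hamiltonians. Let $r$ be the rank of $R$.

\begin{thm}\label{B}
In the classical case, let $u_1,\ldots,u_{2r}$ be algebraic, possibly multivalued, functions on $\Spec S$ with $\{u_i,u_j\}=c_{ij}u_iu_j$ for a constant invertible matrix $(c_{ij})$. Then there is $\theta\in\langle\tau,\iota\tau\iota\rangle$ such that every regular function which does not depend on $u_{2r}$ belongs to $\theta(B)$.
\end{thm}

Thus an integrable system on this space, whose Hamiltonians are regular and whose action-angle coordinates are logarithms of algebraic functions, consists of functions of a modular transform of the RS Hamiltonians.

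In type $A$ we can answer the question above. Let $\overline{\cC}{}_n^t\subset\cC_n^t$ be the centre of mass phase space, given by $\det X=\det Y=1$.

\begin{thm}\label{C}
Let $n\geq2$ and assume that $t$ is not a root of unity.
\begin{enumerate}
\item The Poisson automorphisms of $\overline{\cC}{}_n^t$ form the group generated by \eqref{subs} with $\alpha^n=\beta^n=1$. Adding $(X,Y)\mapsto(Y^T,X^T)$ gives all automorphisms of this variety.
\item The automorphism group of $\cC_n^t$ is generated by \eqref{subs}, by $(X,Y)\mapsto(Y^T,X^T)$, and by the twists
\[
(X,Y)\mapsto\big((\det X)^a(\det Y)^bX,\ (\det X)^c(\det Y)^dY\big),\qquad 1+n\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gl_2(\Z).
\]
\end{enumerate}
\end{thm}

In rank one, $\Spec S$ is a cubic surface of Markov type, and its automorphism group goes back to \`El'-Huti \cite{El}; see also \cite{CL}. March\'e and Simon \cite{MS} obtained the corresponding theorem for $\Sl_2$-character varieties of closed surfaces. The automorphisms of quantum tori in two variables were found in \cite{AD,KPS}, and the modular symmetries of double affine Hecke algebras are constructed in \cite{Ch,IS}. We know of no earlier determination of $\Aut(S)$ in higher rank for non-trivial coupling.

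Our proof attaches to each element of $S$ a $W$-invariant convex polytope in $P\otimes\RR^2$, and shows that the polytopes which are not of full dimension single out the modular transforms of $B$. The use of Newton polygons is due to Dixmier \cite{Di}, and the idea of letting automorphisms act on valuations is central to \cite{MS}. In the classical case, Proposition \ref{mono} expresses the fact that a logarithmic volume form determines its skeleton \cite{KS,GHK}. Its quantum version uses the bimodule decomposition of Galois rings \cite{FO}.

\medskip
\textbf{Outline of the paper.} Section \ref{S2} collects the known properties of $S$. Section \ref{S3} constructs the Newton polytopes. In Section \ref{S4} we study morphisms between spherical algebras and prove Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Section \ref{S5}.

\section{Basic definitions}\label{S2}

All algebras are over $\CC$, and all homomorphisms are unital.

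\subsection{Difference operators}
Normalise the invariant form so that $(\alpha,\alpha)=2$ for short roots. Put
\[
T=\Spec\CC[P],\qquad E=\CC(T),\qquad K=E^W,\qquad B=\CC[T]^W.
\]
The algebra $B$ has the basis $m_\mu=\sum_{a\in W\mu}x^a$, where $\mu$ is dominant.

Fix $\hbar\in\CC$, and set $q^s=e^{\hbar s}$ for $s\in\QQ$ and $q_\alpha=q^{(\alpha,\alpha)/2}$. The classical case is $\hbar=0$. In the quantum case, $q^s$ is not a root of unity for any $s\neq0$.

Equip $M=P\oplus P=P\otimes\Z^2$ with the symplectic form $\langle(a,b),(a',b')\rangle=(b,a')-(a,b')$, and consider the monomials $z^m$, $m\in M$, with
\[
z^mz^{m'}=q^{\langle m,m'\rangle/2}z^{m+m'}.
\]
In the classical case we also set $\{z^m,z^{m'}\}=\langle m,m'\rangle z^{m+m'}$. Write $x^a=z^{(a,0)}$ and $y^b=z^{(0,b)}$. These elements lie in the algebra
\[
\cD=\bigoplus_{b\in P}E\,y^b,\qquad y^b\,c(x)=c(q^bx)\,y^b.
\]
By Galois descent, $E\otimes_K\cD^W\simeq\cD\simeq\cD^W\otimes_KE$.

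The groups $\Aut(R)$ and $\Gl_2(\Z)$ act on the two factors of $M$. The group $W$ acts on $M$ with determinant $1$. As $P_\QQ$ is absolutely irreducible, the proper non-zero $W$-submodules of $M_\QQ$ are the spaces $P_\QQ\otimes\gamma$ with $\gamma\in\Z^2$ primitive.

\subsection{The spherical algebra}
Let $H\subset\cD\rtimes W$ be the double affine Hecke algebra of \cite[Chapter 3]{Ch}, with both lattices equal to $P$. It is generated by the $x^a$, the elements of length zero of $\widehat W=P\rtimes W$, and the operators
\[
T_i=t_i^{1/2}s_i+\frac{t_i^{1/2}-t_i^{-1/2}}{x^{\alpha_i}-1}(s_i-1),\qquad 0\leq i\leq r.
\]
Here $t_\alpha\in\CC^\times$ depends only on the length of $\alpha$. We assume that the Poincar\'e polynomial of $W$ does not vanish at $t$. Then the symmetriser $e$ of the finite Hecke algebra exists, and $S=eHe$. Replacing each $y^bw$ with $y^b$ embeds $S$ in $\cD^W$.

We use the following standard facts. They come from the polynomial representation, the PBW theorem and the (anti-)automorphisms of $H$; see \cite[Chapter 3]{Ch} and \cite{Mac}, and \cite{Ob} for $q=1$.

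\begin{enumerate}
\item[(S1)] We have $B\subset S$ and $K\cdot S=\cD^W$. The denominators of the coefficients of elements of $S$ are products of factors $1-q^sx^\alpha$. The action of $S$ on $K$ preserves $B$, so $S\cap E=B$.
\item[(S2)] The algebra $S$ has an anti-involution $\iota$ such that the $L_\mu:=\iota(m_\mu)$ are the Macdonald operators. The operator $L_\mu$ is a combination of the $y^b$ with $b$ in the convex hull of $W\mu$. Its coefficients are polynomials in the functions $(1-q^sx^\alpha)^{-1}$, and for $b\in W\mu$ the coefficient of $y^b$ is
\begin{equation}\label{Ab}
A_b=\prod_{(\alpha,b)>0}\ \prod_{k=0}^{(\alpha^\vee,b)-1}\frac{t_\alpha^{1/2}q_\alpha^kx^\alpha-t_\alpha^{-1/2}}{q_\alpha^kx^\alpha-1}.
\end{equation}
We put $B^\vee=\iota(B)$.
\item[(S3)] The algebra $S$ is preserved by $\Aut(R)$ and by the following automorphisms of $\cD$:
\[
\tau:z^{(a,b)}\mapsto z^{(a+b,b)},\qquad\quad z^{(a,b)}\mapsto c^a\tilde c^{\,b}z^{(a,b)}\quad\text{for }(c,\tilde c)\in Z\times Z.
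\]
\item[(S4)] In the classical case, $S$ is a Poisson subalgebra of $\cD^W$, the map $\iota$ is anti-Poisson, and $S$ is a finite $B\otimes B^\vee$-module.
\end{enumerate}

We write $S'=S_{q,t'}$ for a second algebra with the same $R$ and $q$, and $L'_\mu$, $A'_b$ for the corresponding objects. The subalgebras of $S'$ and $S$ are denoted by the same letters.

\subsection{The volume form}
Consider the classical case, and let $z_1,\ldots,z_{2r}$ be the monomials of a basis of $M$. The form $\Omega=\bigwedge_idz_i/z_i$ is $W$-invariant, and it is a constant multiple of the Liouville form. The \emph{Jacobian} of an injective homomorphism $\phi:S'\to S$ is the rational function $J(\phi)=\phi(\Omega)/\Omega$.

\begin{lem}\label{jac}
The Jacobian of an isomorphism is a non-zero constant.
\end{lem}
\begin{proof}
By (S1) there is a non-zero $k\in B$, divisible by the discriminant, such that $S[k^{-1}]=\big(\CC[M][k^{-1}]\big)^W$. The open set $U=\{k\neq0\}$ of $\Spec S$ is therefore smooth, and $\Omega$ has neither zeros nor poles on it. The same holds on $\{\iota(k)\neq0\}$, as $\iota(\Omega)=\pm\Omega$. By (S4), the complement of these two open sets has codimension at least $2$.

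This also applies to $S'$. So $J=J(\phi)$ has neither zeros nor poles outside a closed subset of codimension at least $2$, and it is a unit on the smooth set $U$. A $W$-invariant unit of $\cD=E[P]$ lies in $K$, so $J\in K$. In the same way $J\in\iota(K)$. Since $B$ and $B^\vee$ are algebraically independent by (S4), $J$ is constant.
\end{proof}

\section{Newton polytopes}\label{S3}

\subsection{Degrees}
Let $N=\Hom(M,\RR)$. We write $\ell=(\ell_x,\ell_y)\in N$, and $\ell g$ for the composite of $\ell$ with a linear map $g$. We call $\ell$ \emph{generic} if it is injective on $M$.

For a non-zero Laurent polynomial $f$, let $h_f(\ell)$ be the maximum of $\ell$ on its exponents. We have $h_{ff'}=h_f+h_{f'}$, so the definition extends to $\cD\setminus\{0\}$ by clearing denominators. Each $h_f$ is continuous, piecewise linear and positively homogeneous. It is $W$-invariant if $f\in S$.

For generic $\ell$, let $\cL_\ell$ be the set of series $\sum_{m\in M_\QQ}c_mz^m$ that have finitely many terms with $\ell(m)>s$ for each $s\in\RR$. A non-zero series has a leading exponent $\lead_\ell f$, and a degree $\deg f=\ell(\lead_\ell f)$. With this degree, $\cL_\ell$ is a complete valued skew field. It contains $\cD$, on which $\deg f=h_f(\ell)$.

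The functions $(1-q^sx^\alpha)^{-1}$ have degree at most $0$, and $A_b$ has leading exponent $0$. Hence by (S2), for each generic $\ell$ there are $w_1,w_2\in W$ such that
\begin{equation}\label{leads}
\lead_\ell m_\mu=(w_1\mu,0),\qquad\lead_\ell L_\mu=(0,w_2\mu)\qquad\text{for all dominant }\mu.
\end{equation}
In particular, the leading exponents of the elements of $S$ generate $M$.

\begin{lem}\label{closed}
Every maximal commutative subfield $F$ of $\cL_\ell$ is algebraically closed.
\end{lem}
\begin{proof}
The field $F$ is its own centraliser. It is thus closed and complete, and its residue field is $\CC$. It remains to see that its value group is divisible.

Let $f\in F^\times$ and $k\geq2$. Choose a term $u_0=cz^m$ such that $u_0^k$ is the leading term of $f$. The linear map $\delta\mapsto\sum_{i=0}^{k-1}u_0^i\delta u_0^{k-1-i}$ sends $z^{m'}$ to a non-zero multiple of $z^{m'+(k-1)m}$, because $\sum_{i=0}^{k-1}q^{is}\neq0$ for all $s\in\QQ$. It is therefore bijective and shifts degrees by a constant. By the contraction principle, there is a unique $u\in\cL_\ell$ with leading term $u_0$ and $u^k=f$.

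An element $a\in F^\times$ commutes with $f$, so its leading term commutes with $u_0$. Then $aua^{-1}=u$ by uniqueness. Hence $u\in F$.
\end{proof}

\subsection{Embeddings in series}
In the classical case, $\cL_\ell$ is an algebraically closed field. The derivations $\partial_i=z_i\partial/\partial z_i$ and the Poisson bracket act on it termwise. An embedding $j:S\to\cL_\ell$ extends to $\cD$, and we define its Jacobian by $J(j)=\det\big(\partial_ij(z_k)/j(z_k)\big)$. This agrees with the earlier definition, and $J(j)=1$ if $j$ is Poisson.

\begin{prop}\label{mono}
Let $\ell$ be generic and let $j:S\to\cL_\ell$ be an injective homomorphism. In the classical case, assume that $J(j)$ is a non-zero constant. Then there is an injective linear map $g:M\to M_\QQ$ such that
\begin{equation}\label{monoeq}
\lead_\ell j(f)=g(\lead_{\ell g}f),\qquad\deg j(f)=h_f(\ell g)\qquad\text{for all }f\in S\setminus\{0\}.
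\end{equation}
The map $g$ is symplectic in the quantum case. In the classical case $\det g=J(j)$, and $g$ is symplectic if $j$ is Poisson.
\end{prop}
\begin{proof}
Suppose that $j$ has been extended to $\cD$, and put $g(m)=\lead_\ell j(z^m)$. This map is additive. If it is injective, distinct monomials are sent to series of distinct degrees. Then \eqref{monoeq} holds for Laurent polynomials, and hence on $\cD$.

In the classical case, $\partial_ij(z^m)/j(z^m)$ is the $i$-th coordinate of $g(m)$ plus terms of negative degree. So $\det g=J(j)\neq0$. If $j$ is Poisson, then so is its extension, and the same computation gives $\langle gm,gm'\rangle=\langle m,m'\rangle$. In the quantum case, this identity follows from the leading terms of the commutation relations, and it implies injectivity.

It remains to extend $j$ in the quantum case. By (S1), it extends to $\cD^W$ by localisation. By Lemma \ref{closed}, its restriction to $K$ extends to $E$, and we regard $E$ as a subfield of $\cL_\ell$ in this way. Galois descent gives an isomorphism of $E$-bimodules
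\[
E\otimes_K\cD^W\otimes_KE\longrightarrow\cD\rtimes W=\bigoplus_{\hat w\in\widehat W}E\hat w,\qquad a\otimes d\otimes a'\mapsto a\,d\Big(\sum_{w\in W}w\Big)a'.
\]
So $a\otimes d\otimes a'\mapsto a\,j(d)\,a'$ defines a bimodule map $\cD\rtimes W\to\cL_\ell$. The image $v_{\hat w}$ of $\hat w$ satisfies $v_{\hat w}a=\hat w(a)v_{\hat w}$ for $a\in E$, and
\begin{equation}\label{jd}
j\Big(\sum_bc_by^b\Big)=\sum_{b\in P,\ w\in W}c_b\,v_{y^bw}\qquad\text{on }\cD^W.
\end{equation}

Let $G\subset\widehat W$ be the subgroup of elements that act on $E$ as conjugation by an element of $\cL_\ell^\times$. It contains every $\hat w$ with $v_{\hat w}\neq0$. Applying \eqref{jd} to the orbit sums of the $y^b$, and using the injectivity of $j$, we get $\widehat W=WGW$. Thus $\widehat W$ is a finite union of cosets of conjugates of $G$, and $G$ has finite index by Neumann's lemma \cite{Ne}.

Let $g_1(a)$ be the leading exponent of the element $x^a\in E\subset\cL_\ell$. Conjugation by $v\in\cL_\ell^\times$ multiplies its leading term by $q^{\langle\lead_\ell v,\,g_1(a)\rangle}$. If $y^b\in G$ acts as conjugation by $v$, we get $(a,b)=\langle\lead_\ell v,g_1(a)\rangle$ for all $a\in P$. Such $b$ span $P_\QQ$, so $g_1$ is injective. If $y^bw\in G$, then $g_1(wa)=g_1(a)$ for all $a$, since conjugation preserves leading exponents. Hence $w=1$.

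Only the terms with $w=1$ therefore occur in \eqref{jd}. So $\sum c_by^b\mapsto\sum c_bv_{y^b}$ is an $E$-bimodule map $\cD\to\cL_\ell$ which extends $j$. It is multiplicative on the products $(ad)(d'a')$ with $a,a'\in E$ and $d,d'\in\cD^W$. As $\cD=E\cdot\cD^W=\cD^W\cdot E$, it is a homomorphism.
\end{proof}

\subsection{Convexity}
Let $\sigma:M\to M$ be the exchange $(a,b)\mapsto(b,a)$.

\begin{lem}\label{dual}
We have $h_{\iota(f)}(\ell)=h_f(\ell\sigma)$ for all non-zero $f\in S$ and all $\ell\in N$.
\end{lem}
\begin{proof}
By continuity, we may take $\ell$ generic. The map $z^m\mapsto z^{\sigma m}$ is an anti-isomorphism $\cL_{\ell\sigma}\to\cL_\ell$, which is anti-Poisson in the classical case. Its composite $j:S\to\cL_\ell$ with $\iota$ satisfies the assumptions of Proposition \ref{mono}, with $g$ symplectic.

Evaluate \eqref{monoeq} on the $m_\mu$ and the $L_\mu$, and use \eqref{leads}. We obtain $g=w\oplus w'$ with $w,w'\in W$. Since $g$ is symplectic, $w=w'$. Thus $h_{\iota(f)}(\ell\sigma)=\deg j(f)=h_f(\ell g)=h_f(\ell)$.
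\end{proof}

\begin{prop}\label{convex}
For each non-zero $f\in S$, the function $h_f$ is the support function of a $W$-invariant lattice polytope $\Newt(f)\subset M_\RR$.
\end{prop}
\begin{proof}
By (S1), there is a product $\delta$ of factors $1-q^sx^\alpha$ such that $\delta f$ is a Laurent polynomial. The function $h_{\delta f}$ is convex, and $h_\delta$ is locally linear away from the hyperplanes $\ell_x(\alpha)=0$. So $h_f=h_{\delta f}-h_\delta$ is locally convex away from these hyperplanes. By Lemma \ref{dual}, it is also locally convex away from the hyperplanes $\ell_y(\alpha)=0$.

Hence $h_f$ is locally convex outside finitely many subspaces of codimension $2$. It is convex along every segment that avoids them, and so along all segments by continuity. Its slopes lie in $M$.
\end{proof}

\subsection{The subalgebras $B_\gamma$}\label{Bgamma}
We have $\Newt(\tau f)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\Newt(f)$ and $\Newt(\iota f)=\sigma\Newt(f)$. These two matrices generate $\Gl_2(\Z)$. So each element of $\Gl_2(\Z)$ acts on Newton polytopes as some word $\theta$ in $\tau^{\pm1}$ and $\iota$. If its determinant is $1$, then $\theta$ lies in $\langle\tau,\iota\tau\iota\rangle$ and is an automorphism.

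For primitive $\gamma\in\Z^2$, let $B_\gamma$ consist of $0$ and of the $f\in S$ with $\Newt(f)\subset P_\RR\otimes\gamma$. An element $f$ lies in $B_{(1,0)}$ exactly when $h_f$ does not depend on $\ell_y$, that is, when $f\in E$. Hence
\[
B_{(1,0)}=B,\qquad B_{(0,1)}=B^\vee,
\]
and every $B_\gamma$ equals $\theta(B)$ for some $\theta\in\langle\tau,\iota\tau\iota\rangle$.

\begin{lem}\label{degen}
Let $\ell\in N$ be non-zero. All the non-zero $f\in S$ with $h_f(\ell)\leq0$ lie in a single subalgebra $B_\gamma$.
\end{lem}
\begin{proof}
Let $f$ be such an element and let $p$ be a vertex of $\Newt(f)$. The numbers $\ell(wp)$ are non-positive and sum to zero, so they vanish. Therefore the vertices of all these polytopes span a $W$-submodule of $M_\QQ$ that is killed by $\ell$. It is contained in some $P_\QQ\otimes\gamma$.
\end{proof}

\begin{lem}\label{sep}
If $h_f(\ell)=h_f(\ell')$ for all non-zero $f\in S$, then $\ell'\in W\ell$.
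\end{lem}
\begin{proof}
For each $\gamma$, the elements $\theta(m_\mu)\in B_\gamma$ show that the restrictions of $\ell$ and $\ell'$ to $P\otimes\gamma$ are conjugate under $W$. Since $W$ is finite, the same $w$ works for two non-parallel vectors $\gamma$.
\end{proof}

\section{Morphisms of spherical algebras}\label{S4}

We call a homomorphism $\phi:S'\to S$ \emph{admissible} if it is injective and, in the classical case, $J(\phi)=\pm1$. For generic $\ell$, Proposition \ref{mono} applied to $S'\to S\subset\cL_\ell$ gives a map $g_\ell$. Its determinant is $\pm1$ and does not depend on $\ell$. By \eqref{leads} and \eqref{monoeq} we have $g_\ell(M)\subset M$, and therefore
\begin{equation}\label{unimod}
g_\ell(M)=M.
\end{equation}
Every isomorphism is admissible. Indeed, in the classical case Lemma \ref{jac} allows us to apply Proposition \ref{mono}. Then \eqref{unimod} holds because $\phi$ is onto, so $J(\phi)=\det g_\ell=\pm1$.

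\subsection{Reduction by the modular group}

\begin{lem}\label{onto}
Let $\phi$ be admissible. For every $\ell'\in N$ there is $\ell\in N$ such that $h_{\phi(f)}(\ell)=h_f(\ell')$ for all non-zero $f\in S'$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the common refinement of the normal fans of the polytopes of $\phi(m_\mu)$, $\phi(L'_\mu)$ and $\phi(\tau L'_\mu)$, where $\mu$ runs over the fundamental weights. Take generic $\ell_1,\ell_2$ in the same maximal cone. By \eqref{leads} and \eqref{monoeq}, the map $g_{\ell_1}^{-1}g_{\ell_2}$ acts by an element of $W$ on each of $P\otimes(1,0)$, $P\otimes(0,1)$ and $P\otimes(1,1)$. So it belongs to $W$. By continuity, each maximal cone $C$ thus has a map $g_C$ with
\[
h_{\phi(f)}(\ell)=h_f(\ell g_C)\qquad\text{for all }\ell\in C\text{ and }f\in S'\setminus\{0\}.
\]
We may replace $g_C$ with $g_Cw$, and all these maps have the same determinant.

Let $\Pi$ be the union of the closed cones $Cg_Cw$, for all $C$ and $w$. We must show that $\Pi=N$. Otherwise the boundary of $\Pi$ has codimension $1$. It then contains a point that is not in the image of any cone of $\Sigma$ of codimension at least $2$. Up to $W$, this point is $\ell g_C$, with $\ell$ in the relative interior of a facet $F=C\cap C'$.

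By Lemma \ref{sep}, $F$ is covered by the finitely many subspaces on which $g_C$ agrees with some $g_{C'}w$. One of them contains $F$, so we may assume that $g_C$ and $g_{C'}$ agree on $F$. Their determinants are equal, so $Cg_C$ and $C'g_{C'}$ lie on opposite sides of $Fg_C$. These two cones cover a neighbourhood of $\ell g_C$, which is a contradiction.
\end{proof}

\begin{prop}\label{reduce}
Let $\phi$ be admissible. After composing it with an element of $\langle\tau,\iota\tau\iota\rangle$, we have $\phi(B)\subset B$ and $\phi(B^\vee)\subset B^\vee$. Moreover, for generic $\ell$, the leading exponents of $\phi(B)$ then generate $P\oplus0$, and those of $\phi(B^\vee)$ generate $0\oplus P$.
\end{prop}
\begin{proof}
Apply Lemma \ref{onto} to $\ell'=(0,\ell'_y)$ with $\ell_y'\neq0$. The resulting $\ell$ is non-zero, since $h_{L'_\mu}(\ell')>0$ for $\mu\neq0$. We have $h_{\phi(f)}(\ell)=0$ for all non-zero $f\in B$. By Lemma \ref{degen}, $\phi(B)\subset B_\gamma$ for some $\gamma$. In the same way, $\phi(B^\vee)\subset B_\delta$ for some $\delta$.

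Now let $\ell$ be generic. By \eqref{leads} and \eqref{monoeq}, the leading exponents of $\phi(B)$ generate $g_\ell(P\oplus0)\subset P\otimes\gamma$, and those of $\phi(B^\vee)$ generate $g_\ell(0\oplus P)\subset P\otimes\delta$. By \eqref{unimod}, $(\gamma,\delta)$ is a basis of $\Z^2$ and both inclusions are equalities. After changing the sign of $\delta$ if necessary, an element of $\Sl_2(\Z)$ maps this basis to the standard one.
\end{proof}

\subsection{Morphisms preserving positions and Hamiltonians}
In this subsection, $\phi$ is an admissible homomorphism which satisfies the conclusions of Proposition \ref{reduce}. By (S1), it extends to an injective endomorphism of $\cD^W$ with $\phi(K)\subset K$.

\begin{lem}\label{base}
The restriction of $\phi$ to $B$ is induced by $x^a\mapsto c^ax^{\varepsilon a}$ for some $c\in Z$ and $\varepsilon\in\Aut(R)$.
\end{lem}
\begin{proof}
We first show that $\phi|_K$ extends to a field embedding $E\to E$.

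In the quantum case, define $\pi_b:K\otimes K\to E$ by $\pi_b(k\otimes k')=k(x)k'(q^bx)$. Let $b$ be regular. The image of $\pi_b$ is a field containing $K$ which is fixed pointwise by no non-trivial element of $W$, so it is $E$. The kernel of $\pi_b$ is the annihilator of $d=\sum_wy^{wb}$ in the $K$-bimodule $\cD^W$. Choose $b'$ such that $y^{b'}$ occurs in $\phi(d)$. Then $\pi_{b'}\circ(\phi\otimes\phi)$ vanishes on $\ker\pi_b$, and it induces the required embedding.

In the classical case, extend $\phi|_K$ to an automorphism $\bar\phi$ of an algebraic closure $\overline K\supset E$. We get a semilinear endomorphism of $\overline K\otimes_K\cD^W=\overline K[P]$. It sends $y^b$ to a multiple of $y^{\eta b}$, where $\eta:P\to P$ is injective because $\phi$ is. The group $\Gal(\overline K/K)$ acts on $P$ with kernel $\Gal(\overline K/E)$. If $\rho\in\Gal(\overline K/E)$, then $\eta$ intertwines the actions of $\bar\phi^{-1}\rho\bar\phi$ and $\rho$ on $P$. So the former is trivial, and $\rho$ fixes $\bar\phi(E)$. Thus $\bar\phi(E)\subset E$.

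In both cases, the extension maps the integral closure $\CC[T]$ of $B$ into itself. Hence it has the form $x^a\mapsto c^ax^{\varepsilon a}$ with $c\in T$. The leading exponents of $\phi(B)$ generate $P$, so $\varepsilon\in\Gl(P)$. The extension is thus an automorphism of $E$, and comparing degrees gives $\phi(K)=K$. It therefore normalises $W$.

It follows that the transpose of $\varepsilon$ permutes the coroots, which are primitive in the lattice dual to $P$. So $\varepsilon\in\Aut(R)$. Finally, $\phi(m_\mu)$ is $W$-invariant, so $c^{s_\alpha a}=c^a$ for all $a$ and $\alpha$. This means that $c\in Z$.
\end{proof}

In the classical case, fix a word $\theta_0$ in $\tau^{\pm1}$ and $\iota$ with matrix $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. It is anti-Poisson, and it preserves $B$ and $B^\vee$.

\begin{prop}\label{normal}
We have $t'_\alpha\in\{t_\alpha,q_\alpha/t_\alpha\}$ for all $\alpha$. If $S'=S$, then $\phi$ belongs to the group $G_0$ generated by $\Aut(R)$ and $Z\times Z$, or, in the classical case, to $G_0\cup\theta_0^{-1}G_0$.
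\end{prop}
\begin{proof}
By Lemma \ref{base}, after composing with an element of $G_0$ we may assume that $\phi$ is the identity on $B$. Extend $\phi$ to $\cD=E\otimes_K\cD^W$ by left $E$-linearity. We claim that this extension can be arranged to be a homomorphism with
\begin{equation}\label{gauge}
\phi(y^b)=a_by^b,\qquad a_b\in E.
\end{equation}

In the quantum case, $\phi$ commutes with right multiplication by $K$. The joint eigenspaces of these operators are the lines $Ey^b$, which gives \eqref{gauge}. So $\phi$ is an $E$-bimodule map, and it is multiplicative as at the end of the proof of Proposition \ref{mono}.

In the classical case, $\phi$ is an endomorphism of the $E$-algebra $E[P]$, so $\phi(y^b)=a_by^{\eta b}$. The map $\eta$ commutes with $W$ and is thus an integer. Since $J(\phi)=\eta^r$, we have $\eta=\pm1$. This sign is characterised by $\phi(\{k,f\})=\eta\{\phi(k),\phi(f)\}$ for $k\in B$ and $f\in S'$. If $\eta=-1$, we replace the original $\phi$ with $\theta_0\phi$ and start again. This proves the claim.

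Lemma \ref{base} applied to $\iota\phi\iota$ gives $\phi(L'_\mu)=\tilde c^{\,\mu}L_{\varepsilon\mu}$, where $\tilde c\in Z$ and $\varepsilon$ is a diagram automorphism. By \eqref{gauge} and (S2), $\varepsilon=1$. After composing with an element of $1\times Z$, we have $\phi(L'_\mu)=L_\mu$ for all $\mu$. Comparing extremal coefficients yields
\[
a_bA'_b=A_b\qquad\text{for all }b\in P.
\]
If $S'=S$, then all $a_b=1$ and $\phi$ is the identity.

In general, $\phi(y^b)\phi(y^{-b})=1$ shows that $A_b(x)A_{-b}(q^bx)$ is the same for $t$ and $t'$. The denominators in \eqref{Ab} do not involve $t$, so the numerators are equal. Let $\alpha$ be a simple root and $b$ the corresponding fundamental weight. The two factors of the numerator attached to $\pm\alpha$ vanish at $x^\alpha=t_\alpha^{-1}$ and $x^\alpha=t_\alpha/q_\alpha$, while the other factors vanish on different divisors. Hence $\{t_\alpha^{-1},t_\alpha/q_\alpha\}=\{t'^{-1}_\alpha,t'_\alpha/q_\alpha\}$.
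\end{proof}

\subsection{Proof of Theorem \ref{A}}
Isomorphisms are admissible. So Propositions \ref{reduce} and \ref{normal} give part (3), and they show that every admissible endomorphism is a product of the listed automorphisms. It remains to establish the exact sequences.

Each generator acts on Newton polytopes by an element of $\Gl_2(\Z)\times\Aut(R)$, and $Z\times Z$ acts trivially. Suppose that a pair $(A,\varepsilon)$ fixes all Newton polytopes. Then $A$ preserves every rational line, so $A=\pm1$. The element $\pm\varepsilon$ of $\Aut(R)$ preserves every orbit $W\mu$, so it lies in $W$. We therefore have a well-defined homomorphism $\Aut(S)\to\Gamma$. By \S\ref{Bgamma}, its image is $\Gamma^+$ in the quantum case and $\Gamma$ in the classical case.

An element $\phi$ of the kernel preserves every $B_\gamma$, so Proposition \ref{normal} applies to it. Since $\theta_0$ moves $B_{(1,1)}$ and $G_0$ does not, $\phi$ lies in $G_0$. As $\Aut(R)$ normalises $Z\times Z$, we can write $\phi=\varepsilon\zeta$ with $\varepsilon\in\Aut(R)$ and $\zeta\in Z\times Z$. Then $\varepsilon\in W$, so $\phi=\zeta$. Finally, $Z\times Z$ acts faithfully, as one sees on $B$ and $B^\vee$. \qed

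\section{Dual integrable systems from quivers}\label{S5}

In this section we are in the classical case.

\subsection{Uniqueness of action-angle coordinates}

\begin{proof}[Proof of Theorem \ref{B}]
The $u_i$ are algebraically independent. The form $\bigwedge_idu_i/u_i$ is a constant multiple of the Liouville form, and hence of $\Omega$.

Take a sequence of generic $\ell\in N$ such that $\deg z_i\to0$ for $i<2r$ and $\deg z_{2r}\to1$. For each $\ell$, embed $\CC(u_1,\ldots,u_{2r})$ in $\cL_\ell$ by $u_i\mapsto z_i$, and extend this embedding to an algebraic closure. Its restriction $j$ to $S$ has constant non-zero Jacobian. By Proposition \ref{mono}, there is $\ell^*\in N$ with $\deg j(f)=h_f(\ell^*)$ for all non-zero $f\in S$.

A root of $\xi^k+a_1\xi^{k-1}+\cdots+a_k$ has degree at most $\max_i\deg(a_i)/i$. We use this twice. First, $u_{2r}$ is algebraic over $\Frac S$, so its degree is bounded by a constant times $\|\ell^*\|$. Thus $\|\ell^*\|$ stays bounded away from $0$. Second, a regular function $f\neq0$ that does not depend on $u_{2r}$ is algebraic over $\CC(u_1,\ldots,u_{2r-1})$. Thus $\limsup h_f(\ell^*)\leq0$.

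Let $\ell_0$ be a limit point of the unit vectors $\ell^*/\|\ell^*\|$. Then $h_f(\ell_0)\leq0$ for all such $f$. By Lemma \ref{degen}, they lie in a single $B_\gamma$, which has the form $\theta(B)$ by \S\ref{Bgamma}.
\end{proof}

\subsection{Application: the Ruijsenaars--Schneider quiver variety}
Let $R=A_{n-1}$, so that $Z$ is the group $\mu_n$ of $n$-th roots of unity. Here $\Gamma=\Gl_2(\Z)$ if $n\geq3$, and $\Gamma=\operatorname{PGL}_2(\Z)$ if $n=2$.

Assume that $t$ is not a root of unity. Oblomkov \cite{Ob} identifies $\cC_n^t$ with the spectrum of the classical spherical algebra of $\Gl_n$, as a Poisson variety and up to the normalisation of the bracket and the convention $t\leftrightarrow t^{-1}$. Setting both determinants to $1$ identifies $\overline{\cC}{}_n^t$ with $\Spec S$. The algebras $B$ and $B^\vee$ become the class functions of $X$ and of $Y$. The eigenvalues of $X$ are the $x_j=x^{\epsilon_j}$, where the $\epsilon_j$ are the weights of the standard representation.

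\begin{proof}[Proof of Theorem \ref{C}]
(1) The coordinate ring of the generic fibre over $X=\operatorname{diag}(x_j)$ is $E[P]$. On this fibre, the matrix with entries $(x_i-tx_j)Y_{ij}$ has rank one. By Cauchy's determinant formula, $\det Y$ is a non-zero multiple of $\prod_jY_{jj}$, so the $Y_{jj}$ are units.

Every cyclic product $Y_{i_1i_2}\cdots Y_{i_ki_1}$ is a multiple of $Y_{i_1i_1}\cdots Y_{i_ki_k}$ by an element of $E$. So the $Y_{jj}$ generate $E[P]$. As they are permuted by $W$, we get $Y_{jj}\in E^\times y^{\pm\epsilon_j}$, with a sign that does not depend on $j$.

It follows that $(X,Y)\mapsto(X,YX)$ is $\tau^{\pm1}$, and that the scalings with $\alpha^n=\beta^n=1$ form $Z\times Z$. The map $(X,Y)\mapsto(Y^T,X^T)$ exchanges $B$ and $B^\vee$, and it preserves the algebra $\tau^{\pm1}(B^\vee)$ of class functions of $YX$. Its image in $\Gamma$ is thus $\pm\sigma$, which has determinant $-1$. This map conjugates $(X,Y)\mapsto(X,YX)$ into $(X,Y)\mapsto(XY,Y)$, so the images of these two substitutions generate $\Gamma^+$. The Poisson automorphisms are those with image in $\Gamma^+$, and we conclude by Theorem \ref{A}.

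(2) If $f$ is a unit of $S$, then $h_f+h_{f^{-1}}=0$. Both functions are non-negative, so $\Newt(f)=\{0\}$ and $f$ is constant. The fibres of $(\det X,\det Y):\cC_n^t\to(\CC^\times)^2$ are isomorphic to $\overline{\cC}{}_n^t$. Hence the units on $\cC_n^t$ are the multiples of the monomials in the two determinants.

After a scaling, an automorphism $\psi$ of $\cC_n^t$ therefore covers a monomial automorphism $s\mapsto s^D$ of $(\CC^\times)^2$, with $D\in\Gl_2(\Z)$. It lifts along the $\mu_n^2$-cover
\[
\overline{\cC}{}_n^t\times(\CC^\times)^2\to\cC_n^t,\qquad\big((X,Y),s\big)\mapsto(s_1X,s_2Y),
\]
to a map $(p,s)\mapsto(\psi_s(p),s^D)$. By (1), the $\psi_s$ take countably many values, each on a Zariski closed set of parameters. So $\psi_s$ does not depend on $s$.

The generators in (1) extend to $\cC_n^t$ and have lifts of the same form. Composing with them, we may assume that $\psi_s$ is the identity. Since $\mu_n^2$ acts faithfully on $\overline{\cC}{}_n^t$, the map $(p,s)\mapsto(p,s^D)$ descends to $\cC_n^t$ exactly when $D\equiv1\pmod n$. It is then one of the twists in the statement.
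\end{proof}

\subsection{Additional remarks and further directions}

\subsubsection{} In Theorem \ref{A}(2), a constant Jacobian would not be enough. For $t=1$ we have $S=\CC[M]^W$, and $z^m\mapsto z^{km}$ is an injective endomorphism with Jacobian $k^{2r}$.

\subsubsection{} We have not treated non-trivial roots of unity $q$, or the non-reduced system $C^\vee C_n$. The spin systems considered at the end of \cite[Section 6]{F} and character varieties of higher genus are also outside the scope of this paper. The same question can be asked for them. It will need a new idea, because Proposition \ref{convex} relies on the duality acting linearly on exponents.

\end{document}
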